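\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\boldsymbol{M}}
\newcommand{\Pm}{P_{\min}}

\title{Generalized Group Testing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group testing asks for the $d$ defective items among $n$ to be found from a small number of tests on pools of items. In the generalized model of Cheng, Jaggi and Zhou, a pool holding $x$ defectives tests positive with probability $f(x)$, where $f(\cdot)$ is any monotone function. Their main theorem states that a Bernoulli design with item-by-item decoding succeeds with probability $1-\varepsilon$ after $\cO(H(f)\,d\log(n/\varepsilon))$ tests, where $H(f)$ is an explicit ``sensitivity parameter''. The original proof combines Stirling's formula, a saddle-point estimate, a subdivision of intervals and a separate treatment of boundary cases.

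We give a short proof of the whole theorem, for the same design and decoder. These four steps are replaced by one application of Chebyshev's inequality in the coordinate $\sqrt{x}-\sqrt{d-x}$. The constant in the theorem drops from $376017$ to $25638$, and the time needed to choose the design drops from $\cO(d^7\log^2 d)$ to $\cO(d^5\log^2 d)$. We also give short proofs of the accompanying converse and near-optimality theorems, and remove a factor $(\log\log d)^2$ from the universal bound on $H(f)$.
\end{abstract}

\section{Introduction}
In group testing~\cite{dorfman}, a few defective items are hidden in a large population, and each test examines a pool of items at once. A classical test reports whether its pool contains a defective. The aim is to find all the defectives, with high probability, from as few tests as possible; see~\cite{survey} for a survey.

Other rules for the test outcome have been widely studied. Damaschke~\cite{damaschke} introduced threshold tests, which are negative on pools with at most $\ell$ defectives and positive on pools with at least $u$. When the outcome between the thresholds is a fair coin, Chan \emph{et al.}~\cite{chan} gave a non-adaptive scheme with $\cO(\log(1/\varepsilon)\,d\sqrt{\ell}\log n)$ tests. Here $n$ is the number of items, $d$ the number of defectives and $\varepsilon$ the error probability. Cheng, Jaggi and Zhou~\cite{CJZ} allowed an arbitrary monotone stochastic test function $f(\cdot)$. They showed that $\cO(H(f)\,d\log(n/\varepsilon))$ non-adaptive tests suffice and that $\Omega((1-\varepsilon)h(f)\,d\log(n/d))$ are needed, for parameters $H(f)$ and $h(f)$ recalled below. More recently, van der Hofstad \emph{et al.}~\cite{HMR}, Coja-Oghlan \emph{et al.}~\cite{CO} and Tran \emph{et al.}~\cite{TMS} studied the leading constants for noiseless threshold tests. Mazumdar and Sangwan~\cite{MS} analyzed a correlation decoder for general link functions through the expected derivative of the link, but with Gaussian measurements in place of pools. These results do not cover the theorem of~\cite{CJZ}, and the original proof is the only one we know of.

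\subsection{Our contributions}
The model, the scheme and the form of the three theorems below are due to~\cite{CJZ}. We contribute simpler proofs, which also give better bounds.
\begin{itemize}
\item We prove all four parts of the main theorem~\cite[Theorem~1]{CJZ}.
\begin{itemize}
\item The hard part is the bound on the number of tests, which takes three propositions and seven lemmas in~\cite[Appendices~D--F]{CJZ}. Section~\ref{sec:b} proves it in under a page, using only the mean and variance of the binomial distribution to control its spread.
\item One exponential moment bounds the error probability, for both decoding rules and both kinds of error. It replaces four tail-bound lemmas.
\item The optimal design parameter is shown to lie in $[\frac1{2d},1-\frac1{2d}]$ by inspection, which shortens the search for it.
\end{itemize}
\item We give short proofs of the converse and near-optimality theorems~\cite[Theorems~2 and~3]{CJZ}. They are not needed for the main theorem.
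\end{itemize}
No result of~\cite{CJZ} is assumed. The classical ideas on which we draw are credited in Section~\ref{sec:intuition}.

Sections~\ref{sec:problem} and~\ref{sec:design} recall the model and the scheme. Section~\ref{sec:results} states the theorems and Section~\ref{sec:intuition} explains the argument. The proofs occupy Sections~\ref{sec:p1}--\ref{sec:p3} and two brief appendices.

\section{Problem Formulation}\label{sec:problem}
Fix known integers $1\le d<n$ and a target $\varepsilon\in(0,1)$. The \emph{defective set} $\cD$ is a uniformly random $d$-subset of $\{1,\dots,n\}$. A \emph{monotone test function} is a known non-decreasing map $f:\{0,\dots,d\}\to[0,1]$ with $f(0)<f(d)$. It may depend on $d$ in any way.

A non-adaptive design is a matrix $\cM\in\{0,1\}^{T\times n}$, chosen independently of $\cD$, in which $M_{ti}=1$ means that test $t$ contains item $i$. Let $Z_t:=\sum_{i\in\cD}M_{ti}$. Given $\cM$ and $\cD$, the outcomes $Y_1,\dots,Y_T\in\{0,1\}$ are independent, and $Y_t=1$ (positive) with probability $f(Z_t)$. A decoder forms an estimate $\hat\cD$ from $\cM$ and the outcomes. Its \emph{probability of error} is $\Pr(\hat\cD\ne\cD)$. Throughout, $\log$ has base $2$.

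\section{Test Design and Decoding}\label{sec:design}
This section describes the scheme of~\cite[Section~III]{CJZ}. Each item is decoded separately, an approach that goes back to Malyutov and Mateev~\cite{MM}; see also~\cite{SC}.

\textbf{Test design:} The entries of $\cM$ are i.i.d.\ Bernoulli$(q)$, where $q\in(0,1)$.

\textbf{Parameters for the decoding rule:} For $q\in[0,1]$, let $X_q\sim\mathrm{Binomial}(d,q)$ and $X'_q\sim\mathrm{Binomial}(d-1,q)$.

\textit{Definitions:}
\begin{enumerate}
\item \emph{Test-positivity probabilities:} Let
\[
F(q):=\E f(X_q),\qquad P(+,q):=\E f(X'_q+1),\qquad Q(+,q):=\E f(X'_q).
\]
A test is positive with probability $P(+,q)$ given that it contains a specified defective item, and $Q(+,q)$ given that it omits that item. For a non-defective item both probabilities equal $F(q)$, which is written $P(-,q)=Q(-,q)$ in~\cite{CJZ}.

\item \emph{Test sensitivities:} Let $\Pm(q):=\min\{P(+,q),\,1-Q(+,q)\}$ and
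\begin{align}
G(q)&:=P(+,q)-Q(+,q)=\sum_{j=0}^{d-1}\binom{d-1}{j}q^j(1-q)^{d-1-j}\bigl(f(j+1)-f(j)\bigr),\label{eq:G}\\
S(q)&:=\sqrt{q(1-q)d}\;G(q).\label{eq:S}
\end{align}
The following elementary relations are checked in Appendix~\ref{app:rel}.
\begin{lemma}\label{lem:rel}
For $q\in(0,1)$ we have $0<G(q)\le\Pm(q)\le1$ and
\[
P(+,q)-F(q)=(1-q)G(q),\qquad F(q)-Q(+,q)=qG(q),\qquad F'(q)=d\cdot G(q).
\]
\end{lemma}

\item \emph{Number of tests:} With $c_0:=\frac{13}{3}\times8.32$, take $T:=\lceil\Gamma(q)\rceil$, where
\begin{equation}\label{eq:Gamma}
\Gamma(q):=\frac{c_0(1-q)\Pm(q)}{q\,\bigl(P(+,q)-F(q)\bigr)^2}\log\frac{2n}{\varepsilon}
=\frac{c_0\Pm(q)}{S(q)^2}\,d\log\frac{2n}{\varepsilon}.
\end{equation}

\item \emph{Choice of $q$:} Let $q^*$ be any minimizer of $\Gamma(q)/\Pm(q)$, that is, any maximizer of $S$, and put $S^*:=S(q^*)$. A maximizer exists in $(0,1)$, because $S$ is continuous on $[0,1]$, zero at the endpoints and positive between them.
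\end{enumerate}

\textbf{Decoding rules:} Rule~1 is used if $q\le1/2$, and Rule~2 otherwise.

\underline{\emph{Decoding Rule 1}}: Inspect the tests that contain item $i$. Declare $i$ defective if and only if the fraction of positives among them exceeds $(F(q)+P(+,q))/2$.

\underline{\emph{Decoding Rule 2}}: Inspect the tests that omit item $i$. Declare $i$ defective if and only if the fraction of positives among them is at most $(F(q)+Q(+,q))/2$.

If there is no test to inspect, the decision is arbitrary.

\section{Main Results}\label{sec:results}
\subsection{Achievability/Upper bound}
For integers $0\le L<U\le d$, put $\beta(L,U):=\min\{U-L,\sqrt{L+1},\sqrt{d-U+1}\}$. The \emph{sensitivity parameter} of~\cite{CJZ} is
\begin{equation}\label{eq:H}
H(f):=\min_{0\le L<U\le d}\left(\frac{1}{\beta(L,U)}\cdot\frac{U-L}{f(U)-f(L)}\right)^2,
\end{equation}
where pairs with $f(L)=f(U)$ contribute $+\infty$.

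\begin{theorem}\label{thm:main}
For every monotone test function, the scheme of Section~\ref{sec:design} satisfies the following.
\begin{enumerate}[label=\alph*)]
\item For every $q\in(0,1)$, it errs with probability at most $\varepsilon$.
\item For $q=q^*$,
\begin{equation}\label{eq:upper}
T\le25638\,\Pm(q^*)H(f)\,d\log\frac{2n}{\varepsilon}+1\le25638\,H(f)\,d\log\frac{2n}{\varepsilon}+1.
\end{equation}
\item A parameter $\hat q$ with $\Gamma(\hat q)\le3\Gamma(q^*)$ can be found with $\cO(d^3)$ arithmetic operations. These take $\cO(d^5\log^2d)$ bit operations.\footnote{For the bit count, the values of $f$ are taken to be fixed-point numbers with $\cO(d\log d)$ bits. The count in~\cite{CJZ} likewise makes no extra charge for the precision of $f$.}
\item For $q=q^*$ or $q=\hat q$, decoding takes $\cO(nH(f)\,d\log(n/\varepsilon))$ operations.
\end{enumerate}
\end{theorem}

\begin{remark}
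In~\cite[Theorem~1]{CJZ}, the constant in b) is $376017$. The approximation of $q^*$ in c) is meant there in the same sense, with factor $64e^2$ and time $\cO(d^7\log^2d)$. Parts a) and d) are unchanged.
\end{remark}

\subsection{Converse/Lower bound}
Let $Z$ be the number of defectives in a fixed pool of size $\chi$, and let $\mu(\chi)$ and $\sigma^2(\chi)$ be the mean and variance of $f(Z)$. The \emph{concentration parameter} of~\cite{CJZ} is
\[
h(f):=\min_{\chi:\ \sigma^2(\chi)>0}\frac{\mu(\chi)(1-\mu(\chi))}{\sigma^2(\chi)}.
\]
The range is non-empty, since $f(j)<f(j+1)$ implies $\sigma^2(j+1)>0$. Let $\chi^*\in\{1,\dots,n-1\}$ be a minimizer. As $f^2\le f$, we have $h(f)\ge1$.

\begin{theorem}\label{thm:converse}
Every non-adaptive scheme that errs with probability at most $\varepsilon$ has
\begin{equation}\label{eq:lower}
T\ge\frac{h(f)}{\log e}\left((1-\varepsilon)\log\binom nd-1\right).
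\end{equation}
\end{theorem}

\subsection{Comparison between upper and lower bounds}
\begin{theorem}\label{thm:match}
For every monotone test function,
\begin{equation}\label{eq:match}
H(f)\le\frac{72}{\sigma^2(\chi^*)}\qquad\text{and}\qquad H(f)\le\frac{144\,d}{(f(d)-f(0))^2}.
\end{equation}
Hence, if $d=n^\theta$ with $\theta\in[0,1)$ and $\varepsilon$ fixed, the ratio of the first bound in~\eqref{eq:upper} to the bound in~\eqref{eq:lower} is both
\[
\cO\left(\frac{\Pm(q^*)}{\mu(\chi^*)(1-\mu(\chi^*))}\right)\qquad\text{and}\qquad\cO\left(\frac{d}{(f(d)-f(0))^2}\right).
\]
\end{theorem}

\begin{remark}
The counterparts of~\eqref{eq:match} in~\cite[Proposition~4 and Lemma~2]{CJZ} have $176$ in place of $72$, and $16(\log\log d+2)^2$ in place of $144$. If $f(d)-f(0)$ is treated as a constant, as it is there, the worst-case ratio improves from $\cO(d^{1+o(1)})$ to $\cO(d)$.
\end{remark}

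\section{Intuition and Proof Sketches}\label{sec:intuition}
\noindent\textbf{A. Achievability/Theorem~\ref{thm:main}:} By~\eqref{eq:Gamma}, the main task is to show that a steep rise of $f$ on $[L,U]$ forces $S(q)$ to be large for some $q$. We keep from~\cite{CJZ} the idea of finding $q$ by averaging. There, $(1-q)G(q)$ is integrated term by term over $[L/d,U/d]$, which calls for estimates of incomplete beta integrals. We make two changes.

$\bullet$ \emph{Integrating an exact derivative:} Since $F'=d\cdot G$, the integral of $G$ is just an increment of $F$. This is the derivative formula for Bernstein polynomials, and an instance of the Margulis--Russo formula~\cite{margulis,russo}.

$\bullet$ \emph{Widening the interval:} Suppose $q$ runs from a few standard deviations below $L/d$ to a few above $U/d$. Then $X_q$ usually crosses all of $[L,U]$, so $F$ gains most of $f(U)-f(L)$. Chebyshev's inequality is enough to show this, as in Bernstein's proof of the Weierstrass theorem~\cite{bernstein}.

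The standard deviation of $X_q$ varies with $q$. We avoid the resulting cases by measuring distances with
\[
\phi(x):=\sqrt x-\sqrt{d-x},\qquad 0\le x\le d.
\]
This is Tukey's folded square root~\cite{tukey}, a two-sided form of the classical variance-stabilizing square root~\cite{bartlett}. In this coordinate $X_q$ has fluctuations of size $\cO(1)$ for every $q$, and $F$ has slope at most $2S^*$. The weight $\sqrt{q(1-q)}$ in~\eqref{eq:S} is also the standard one in the approximation theory of Bernstein polynomials~\cite{DT}. The error bound in part a) uses the usual Chernoff method~\cite{chernoff}, and part c) follows the grid search of~\cite{CJZ}.

\noindent\textbf{B. Converse/Theorem~\ref{thm:converse}:} We follow the Fano argument of~\cite{CJZ}. Its bound on the information in one test is a case of the standard fact that relative entropy is at most chi-squared divergence.

\noindent\textbf{C. Tightness/Theorem~\ref{thm:match}:} By~\eqref{eq:H}, $f$ rises by $\cO(H(f)^{-1/2})$ over any unit interval in the coordinate $\phi$. The number of defectives in a pool fluctuates by $\cO(1)$ in that coordinate, so $\sigma^2(\chi)=\cO(1/H(f))$.

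\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}
\subsection{Proof of Theorem~\ref{thm:main}-a)}
Fix $q$, the set $\cD$ and an item $i$, and write $\Pm=\Pm(q)$. Let $A_t$ be the indicator that test $t$ is inspected for item $i$, so that $\Pr(A_t=1)=r:=\min\{q,1-q\}$. Let $p:=\Pr(Y_t=1\mid A_t=1)$. This takes one of two values, according to whether $i$ is defective, and the threshold $\tau$ of the decoding rule is their midpoint. By Lemma~\ref{lem:rel}, under either rule the two values differ by
\[
g:=(1-r)G(q)\le\Pm\le1.
\]
Both lie in $[Q(+,q),P(+,q)]$, so $p(1-p)\le\min\{p,1-p\}\le\Pm$.

Put $W_t:=\operatorname{sgn}(\tau-p)\,A_t(Y_t-\tau)$. Item $i$ can be misclassified only if $\sum_tW_t\ge0$, an event that includes the case of no inspected tests. The $W_t$ are i.i.d., with
\[
|W_t|\le1,\qquad \E W_t=-\frac{rg}2,\qquad \E W_t^2=r\Bigl(p(1-p)+\frac{g^2}4\Bigr)\le\frac54\,r\Pm .
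\]
Take $\lambda:=g/(5\Pm)\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E e^{\lambda W_t}\le1-\frac{\lambda rg}{2}+\frac54\lambda^2r\Pm=1-\frac{rg^2}{20\Pm}\le\exp\left(-\frac{S(q)^2}{40\,d\,\Pm}\right),
\]
where the last step uses $rg^2=(1-r)S(q)^2/d$ and $1-r\ge1/2$. Markov's inequality, $T\ge\Gamma(q)$ and $c_0>40\ln2$ now give
\[
\Pr\Bigl(\sum_{t=1}^TW_t\ge0\Bigr)\le\bigl(\E e^{\lambda W_1}\bigr)^T\le\exp\left(-\frac{c_0}{40}\log\frac{2n}\varepsilon\right)\le\frac{\varepsilon}{2n}.
\]
A union bound over the $n$ items proves part a).

\subsection{Proof of Theorem~\ref{thm:main}-b)}\label{sec:b}
The function $\phi(x)=\sqrt x-\sqrt{d-x}$ is continuous and strictly increasing on $[0,d]$. For $x\ne y$,
\begin{equation}\label{eq:diff}
\frac{\phi(y)-\phi(x)}{y-x}=\frac1{\sqrt x+\sqrt y}+\frac1{\sqrt{d-x}+\sqrt{d-y}}.
\end{equation}

\begin{lemma}\label{lem:var}
Let $q\in(0,1)$. If $X$ takes values in $[0,d]$, has mean $qd$ and has variance at most $q(1-q)d$, then $\E\bigl[(\phi(X)-\phi(qd))^2\bigr]\le2$.
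\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:diff}, the expectation is at most
\[
\Var(X)\left(\frac1{\sqrt{qd}}+\frac1{\sqrt{(1-q)d}}\right)^2\le\bigl(\sqrt{1-q}+\sqrt q\bigr)^2\le2.
\]
\end{IEEEproof}

\begin{proposition}\label{prop:key}
For all integers $0\le L<U\le d$,
\[
f(U)-f(L)\le\tfrac83\,S^*\bigl(\phi(U)-\phi(L)+8\bigr).
\]
\end{proposition}
\begin{IEEEproof}
Define $0\le a<b\le1$ by
\[
\phi(ad)=\max\{\phi(L)-4,\ \phi(0)\},\qquad \phi(bd)=\min\{\phi(U)+4,\ \phi(d)\}.
\]
We bound $F(b)-F(a)$ from both sides.

First, $\Pr(X_a>L)\le1/8$. This is trivial if $a=0$. Otherwise $X_a>L$ implies $\phi(X_a)-\phi(ad)>4$, which has probability at most $2/4^2$ by Lemma~\ref{lem:var} and Chebyshev's inequality. In the same way, $\Pr(X_b<U)\le1/8$. Draw $d$ independent uniform points in $(0,1)$, and realize each $X_q$ as the number of them in $[0,q]$. Then $X_a\le X_b$ always, and $X_a\le L<U\le X_b$ with probability at least $3/4$. Since $f$ is monotone,
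\begin{equation}\label{eq:below}
F(b)-F(a)=\E\bigl[f(X_b)-f(X_a)\bigr]\ge\tfrac34\bigl(f(U)-f(L)\bigr).
\end{equation}

Second, Lemma~\ref{lem:rel} and $\sqrt q+\sqrt{1-q}\ge1$ show that, for $q\in(0,1)$,
\[
F'(q)=\frac{S(q)\sqrt d}{\sqrt{q(1-q)}}\le S^*\sqrt d\left(\frac1{\sqrt q}+\frac1{\sqrt{1-q}}\right).
\]
The right-hand side is the derivative of $q\mapsto2S^*\phi(qd)$. Therefore
\begin{equation}\label{eq:above}
F(b)-F(a)\le2S^*\bigl(\phi(bd)-\phi(ad)\bigr)\le2S^*\bigl(\phi(U)-\phi(L)+8\bigr).
\end{equation}
Together, \eqref{eq:below} and~\eqref{eq:above} give the claim.
\end{IEEEproof}

Now let $(L,U)$ attain the minimum in~\eqref{eq:H}, and write $\beta=\beta(L,U)$. Since $U\ge L+1$, both $\sqrt U$ and $\sqrt{d-L}$ are at least $\beta$. Hence~\eqref{eq:diff} gives $\phi(U)-\phi(L)\le2(U-L)/\beta$. Also $8\le8(U-L)/\beta$. Proposition~\ref{prop:key} thus yields
\[
f(U)-f(L)\le\frac{80}3\,S^*\,\frac{U-L}{\beta},\qquad\text{that is,}\qquad\frac1{(S^*)^2}\le\frac{6400}9H(f).
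\]
Substituting in~\eqref{eq:Gamma} proves~\eqref{eq:upper}, because $6400c_0/9<25638$ and $\Pm(q^*)\le1$.

\subsection{Proof of Theorem~\ref{thm:main}-c)}
By~\eqref{eq:G} and~\eqref{eq:S}, $S$ is a non-zero, non-negative combination of the functions $q^{j+1/2}(1-q)^{d-j-1/2}$ with $0\le j\le d-1$. Each of these increases strictly up to $q=(j+\frac12)/d$ and decreases strictly afterwards. Hence $\frac1{2d}\le q^*\le1-\frac1{2d}$.

Let $N:=4d^2$, and let $\hat q$ minimize $\Gamma$ over the grid $\{k/N:0<k<N\}$. The grid point $q$ nearest to $q^*$ has $|q-q^*|\le1/(8d^2)$. So both $q/q^*$ and $(1-q)/(1-q^*)$ are within $1/(4d)$ of $1$. The functions $S(q)^2$, $P(+,q)$ and $1-Q(+,q)=\E[1-f(X'_q)]$ are homogeneous polynomials in $(q,1-q)$ with non-negative coefficients, of degrees $2d$, $d-1$ and $d-1$. Comparing them term by term gives
\[
\frac{S(q)^2}{(S^*)^2}\ge\Bigl(1-\frac1{4d}\Bigr)^{2d}\ge\frac12,\qquad
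\frac{\Pm(q)}{\Pm(q^*)}\le\Bigl(1+\frac1{4d}\Bigr)^{d-1}\le e^{1/4}<\frac32 .
\]
Thus $\Gamma(\hat q)\le\Gamma(q)\le3\Gamma(q^*)$.

To find $\hat q$, it suffices to compare the values of $\Pm(q)/S(q)^2$ on the grid. At $q=k/N$ this value is computed from the integer weights $\binom{d-1}jk^j(N-k)^{d-1-j}$, each of which follows from the previous one in $\cO(1)$ operations. This is $\cO(d)$ operations per point and $\cO(d^3)$ in all. Every numerator and denominator involved has $\cO(d\log d)$ bits, so schoolbook arithmetic takes $\cO(d^5\log^2d)$ bit operations in total.

\subsection{Proof of Theorem~\ref{thm:main}-d)}
The decoder makes one pass through the tests for each item, at a total cost of $\cO(nT)$. We have $H(f)\ge1$, because $\beta(L,U)\le U-L$ and $f(U)-f(L)\le1$. Parts b) and c) therefore give $T=\cO(H(f)\,d\log(n/\varepsilon))$. This completes the proof of Theorem~\ref{thm:main}.

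\section{Proof of Theorem~\ref{thm:converse}}\label{sec:p2}
Fano's inequality~\cite{CT} states that if a uniform element of a $K$-element set can be recovered from an observation with error at most $\varepsilon$, then the two have mutual information at least $(1-\varepsilon)\log K-1$. As $\cM$ is independent of $\cD$, this gives
\[
(1-\varepsilon)\log\binom nd-1\le I(\cD;Y_1,\dots,Y_T\mid\cM).
\]
Fix $\cM$. The outcomes are independent given $\cD$, and $Y_t$ depends on $\cD$ only through $Z_t$. By subadditivity of entropy, the information is at most $\sum_tI(Z_t;Y_t)$. Let $\mu$ and $\sigma^2$ be the mean and variance of $R:=f(Z_t)$. If $\sigma^2=0$, then $I(Z_t;Y_t)=0$. Otherwise $0<\mu<1$, and $\ln x\le x-1$ gives
\[
\frac{I(Z_t;Y_t)}{\log e}=\E\left[R\ln\frac R\mu+(1-R)\ln\frac{1-R}{1-\mu}\right]
\le\E\left[\frac{R^2}\mu+\frac{(1-R)^2}{1-\mu}\right]-1=\frac{\sigma^2}{\mu(1-\mu)}\le\frac1{h(f)}.
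\]
Summing over $t$ and averaging over $\cM$ proves~\eqref{eq:lower}.

\section{Proof of Theorem~\ref{thm:match}}\label{sec:p3}
We use the following analogue of Proposition~\ref{prop:key}, with $H(f)^{-1/2}$ in the role of $S^*$.
\begin{lemma}\label{lem:blocks}
For all integers $0\le L<U\le d$, we have $f(U)-f(L)\le4H(f)^{-1/2}\bigl(\phi(U)-\phi(L)+1\bigr)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:blocks}.
\end{IEEEproof}

Let $Z$ be the number of defectives in a pool of size $\chi^*$, and put $q:=\chi^*/n$. Then $Z$ is hypergeometric, with mean $qd$ and variance $q(1-q)d\,\frac{n-d}{n-1}$. Lemma~\ref{lem:var} gives $\Var\phi(Z)\le2$. Let $Z'$ be an independent copy of $Z$, and put $V:=|\phi(Z)-\phi(Z')|$. Then $\E V^2\le4$, and so $\E[(V+1)^2]\le9$. By Lemma~\ref{lem:blocks},
\[
\sigma^2(\chi^*)=\tfrac12\,\E\bigl[(f(Z)-f(Z'))^2\bigr]\le\frac{8\,\E[(V+1)^2]}{H(f)}\le\frac{72}{H(f)}.
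\]
Taking $(L,U)=(0,d)$ in the same lemma gives $f(d)-f(0)\le4H(f)^{-1/2}(2\sqrt d+1)\le12\sqrt{d/H(f)}$. This proves~\eqref{eq:match}.

For the ratio, Lemma~\ref{lem:rel} and~\eqref{eq:Gamma} give $\Gamma(q^*)\ge1$, so the additive $1$ in~\eqref{eq:upper} costs at most a factor of $2$. Moreover $\log\binom nd\ge d\log(n/d)=(1-\theta)\,d\log n$. The ratio is therefore $\cO(\Pm(q^*)H(f)/h(f))$. The first estimate now follows from the first bound in~\eqref{eq:match} and the definition of $h(f)$. The second follows from the second bound, since $\Pm(q^*)\le1\le h(f)$.

\appendices
\section{Proof of Lemma~\ref{lem:rel}}\label{app:rel}
All terms in~\eqref{eq:G} are non-negative, and one is positive because $f(0)<f(d)$. Since $0\le Q(+,q)$ and $P(+,q)\le1$, we have $G(q)\le\Pm(q)\le1$. Conditioning on one of the $d$ trials gives $F(q)=qP(+,q)+(1-q)Q(+,q)$, which yields the first two identities. For the third, differentiate $F(q)=\sum_j\binom djq^j(1-q)^{d-j}f(j)$ and use $j\binom dj=d\binom{d-1}{j-1}$ and $(d-j)\binom dj=d\binom{d-1}j$. The result is $F'(q)=d\cdot(P(+,q)-Q(+,q))$.

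\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}
Put $\eta:=H(f)^{-1/2}$. By~\eqref{eq:H}, $f(y)-f(x)\le\eta\,(y-x)/\beta(x,y)$ for all integers $0\le x<y\le d$. In particular, $f(x+1)-f(x)\le\eta$. If $\phi(y)-\phi(x)\le1$, then $\sqrt y\le\sqrt x+1$ and $\sqrt{d-x}\le\sqrt{d-y}+1$. Squaring gives
\[
y-x\le2\min\{\sqrt x,\sqrt{d-y}\}+1\le3\min\{\sqrt{x+1},\sqrt{d-y+1}\}.
\]
In that case $y-x\le3\beta(x,y)$, and so $f(y)-f(x)\le3\eta$.

Group the integers $x\in[L,U]$ by the value of $\lfloor\phi(x)-\phi(L)\rfloor$. This gives at most $\phi(U)-\phi(L)+1$ non-empty blocks of consecutive integers. The function $f$ rises by at most $3\eta$ within a block, and by at most $\eta$ from the end of one block to the start of the next. Adding these increments proves the lemma.

\begin{thebibliography}{99}
\bibitem{dorfman} R. Dorfman, ``The detection of defective members of large populations,'' \emph{Ann. Math. Statist.}, vol.~14, 1943.
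\bibitem{survey} M. Aldridge, O. Johnson, and J. Scarlett, ``Group testing: An information theory perspective,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~15, no.~3--4, pp.~196--392, 2019.
\bibitem{damaschke} P. Damaschke, ``Threshold group testing,'' in \emph{General Theory of Information Transfer and Combinatorics}. Springer, 2006.
\bibitem{chan} C. L. Chan, S. Cai, M. Bakshi, S. Jaggi, and V. Saligrama, ``Stochastic threshold group testing,'' in \emph{Proc. IEEE Information Theory Workshop}, 2013.
\bibitem{CJZ} X. Cheng, S. Jaggi, and Q. Zhou, ``Generalized group testing,'' arXiv:2102.10256. Conference version in \emph{Proc. AISTATS}, PMLR vol.~151, pp.~10777--10835, 2022. Numbering follows the arXiv version.
\bibitem{HMR} R. van der Hofstad, N. M\"uller, and C. Riddlesden, ``An information-theoretic analysis of threshold group testing,'' arXiv:2606.11353, 2026.
\bibitem{CO} A. Coja-Oghlan, R. van der Hofstad, L. Krieg, N. M\"uller, C. Riddlesden, and O. Scheftelowitsch, ``Algorithms for threshold group testing,'' arXiv:2606.27127, 2026.
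\bibitem{TMS} T.-K. Tran, D. McMorrow, and J. Scarlett, ``Group testing with selectable thresholds,'' arXiv:2607.14448, 2026.
\bibitem{MS} A. Mazumdar and N. Sangwan, ``Exact recovery of sparse binary vectors from generalized linear measurements,'' arXiv:2502.16008, 2025.
\bibitem{MM} M. B. Malyutov and P. S. Mateev, ``Planning of screening experiments for a nonsymmetric response function,'' \emph{Math. Notes}, vol.~27, 1980.
\bibitem{SC} J. Scarlett and V. Cevher, ``Near-optimal noisy group testing via separate decoding of items,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~12, 2018.
\bibitem{margulis} G. A. Margulis, ``Probabilistic characteristics of graphs with large connectivity,'' \emph{Probl. Peredachi Inf.}, vol.~10, 1974.
\bibitem{russo} L. Russo, ``On the critical percolation probabilities,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~56, 1981.
\bibitem{bernstein} S. Bernstein, ``D\'emonstration du th\'eor\`eme de Weierstrass fond\'ee sur le calcul des probabilit\'es,'' \emph{Comm. Kharkov Math. Soc.}, vol.~13, 1912.
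\bibitem{tukey} J. W. Tukey, \emph{Exploratory Data Analysis}. Addison-Wesley, 1977.
\bibitem{bartlett} M. S. Bartlett, ``The square root transformation in analysis of variance,'' \emph{Suppl. J. Roy. Statist. Soc.}, vol.~3, 1936.
\bibitem{DT} Z. Ditzian and V. Totik, \emph{Moduli of Smoothness}. Springer, 1987.
\bibitem{chernoff} H. Chernoff, ``A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations,'' \emph{Ann. Math. Statist.}, vol.~23, 1952.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\end{thebibliography}
\end{document}
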